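\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\DeclareMathOperator{\Bier}{Bier}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}

\title{On starshaped spheres with few vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which simplicial spheres are starshaped, that is, underlie a complete simplicial fan. By a theorem of Mani, every $(d-1)$-sphere with at most $d+3$ vertices is polytopal and hence starshaped. We show that this bound is sharp for starshapedness: for every large $d$ there is a PL $(d-1)$-sphere with $d+4$ vertices that embeds linearly in $\R^d$ but underlies no complete fan. In the positive direction, we prove that every Murai sphere is starshaped, which solves a problem of Limonchenko and Vavpeti\v{c}.
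\end{abstract}

\maketitle

\section{Introduction}

Many constructions that begin with a simplicial polytope use only its fan. Complete toric varieties are one example, and the invariant smooth and complex structures on moment-angle manifolds of \cite{PU} are another. The simplicial spheres to which these constructions apply are called starshaped. They form a class between the polytopal spheres and the PL spheres, and it is usually hard to decide whether a non-polytopal sphere belongs to it.

Call $n-d$ the \emph{corank} of a $(d-1)$-sphere with $n$ vertices. For a rational fan, this is the Picard number of the toric variety. Mani \cite{Mani} proved that all spheres of corank at most three are polytopal. Polytopality fails in corank four, but the smallest counterexamples, the $3$-spheres of Br\"uckner and Barnette, are still starshaped \cite{MW}. This paper answers the following two questions.

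\bigskip

\noindent\textit{Is every sphere of corank four starshaped? Is every Murai sphere starshaped?}

\bigskip

The answer to the first question is no, so the least corank of a non-starshaped sphere is exactly four. Each minimal non-face of a complete fan is cut out by a linear inequality in the Gale diagram. We use pseudolines to build spheres of corank four whose minimal non-faces cannot all be cut out in this way.

The second question is \cite[Problem 6.7]{LV}, and its answer is yes. A Murai sphere is determined by a downward closed set of lattice points in a box. If a linear inequality with positive weights defines that set, the sphere is dual to a generic hyperplane section of a product of simplices. We show that the weights are not needed to obtain a fan: downward closedness is enough.

\subsection{Relation to other work}

Non-starshaped spheres were studied by Ewald and Schulz \cite{ES}; see also \cite[Chapter III]{Ewald}. The usual simplicial example is a $3$-sphere with twelve vertices, which has corank eight. To our knowledge, no example of corank four was known.

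Our construction combines three familiar tools. The first is the primitive relation of Batyrev \cite{Batyrev}, in the simplicial form given by Cox and von Renesse \cite{CvR}. The second is the doubling of elements in the Lawrence construction \cite[Section 9.3]{OM}. The third is Warren's bound on sign patterns \cite{Warren}. Its use to exclude low-dimensional representations of set systems follows Alon, Frankl, and R\"odl \cite{AFR}. Producing many pseudoline arrangements by perturbing a grid of lines is also standard \cite[Section 6.2]{Mat}. Non-stretchability by itself only rules out a realization of a given rank three oriented matroid. A fan of corank four has a four-dimensional Gale diagram, so a stronger obstruction is needed.

Murai \cite{Murai} introduced his spheres as a generalization of Bier spheres and proved that they are shellable. Bier spheres are known to be starshaped \cite{JTZ}, and Limonchenko and Vavpeti\v{c} proved that neighborly Murai spheres are polytopal \cite[Theorem 6.3]{LV}. Our treatment of the general case uses a polyhedral form of the construction of compact $\mathbb{C}^*$-quotients by Bia{\l}ynicki-Birula and Sommese \cite{BBS}, for which we give a direct proof.

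\subsection{Future directions}

Our non-starshaped spheres are found by counting, and their dimension is large. We do not determine the least dimension of a non-starshaped sphere of corank four. It would also be interesting to know whether most spheres of corank four fail to be starshaped.

\section{Main definitions and theorem statements}

All simplicial complexes are finite. For a complex $K$ with vertex set $V$, put
\[
  C(K) = \{ t \in \R_{\geq 0}^V : \supp(t) \in K \}.
\]

\begin{definition}\label{def:starshaped}
The complex $K$ is a \textbf{starshaped $(d-1)$-sphere} if there are vectors $a_v \in \R^d$, for $v \in V$, such that the map
\[
  C(K) \longrightarrow \R^d, \qquad t \longmapsto \sum_{v \in V} t_v a_v
\]
is a bijection. We say that these vectors \textbf{realize} $K$.
\end{definition}

Equivalently, the cones spanned by the faces of $K$ form a complete simplicial fan with underlying complex $K$. A starshaped sphere is a PL sphere. The link of a vertex $v$ is again starshaped, being realized in $\R^d/\R a_v$.

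\begin{definition}
A \textbf{missing face} of $K$ is a minimal subset of $V$ that is not a face. We say $K$ is an \textbf{induced subcomplex} of $L$ if $K$ consists of all faces of $L$ contained in $V$. In that case every missing face of $K$ is a missing face of $L$.
\end{definition}

\subsection{Spheres of corank four}

Our first main result is the following.

\begin{theorem}\label{thm:main}
For every $d \geq 6 \cdot 10^6$ there is a PL $(d-1)$-sphere with $d+4$ vertices that is not starshaped. It may be chosen to be a subcomplex of the boundary of a simplicial $(d+1)$-polytope with the same vertices. In particular, it embeds linearly in $\R^d$.
\end{theorem}

We deduce it from a statement that allows fans of any dimension and any bounded corank.

\begin{theorem}\label{thm:induced}
For every integer $r \geq 4$ there is a PL sphere of corank four with $2(36r)^3$ vertices that is not an induced subcomplex of any starshaped sphere of corank at most $r$.
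\end{theorem}

\subsection{Murai spheres}

Let $c = (c_1,\dots,c_m)$ be a tuple of positive integers with $|c| = \sum_i c_i \geq 2$. Put
\[
  X = \{ (i,j) : 1 \leq i \leq m,\ 0 \leq j \leq c_i \}, \qquad
  \Pi = \prod_{i=1}^m \{0,\dots,c_i\}.
\]
For $\alpha \in \Pi$, let $F_\alpha = X - \{(1,\alpha_1),\dots,(m,\alpha_m)\}$.

\begin{definition}[{\cite{Murai}}]\label{def:murai}
A \textbf{proper $c$-multicomplex} is a non-empty proper subset $M \subset \Pi$ that is downward closed in the coordinatewise order. Its \textbf{Murai sphere} $\Bier_c(M)$ is the boundary of the complex with facets $F_\alpha$, $\alpha \in M$. Explicitly, the facets of $\Bier_c(M)$ are the sets $F_\alpha \cap F_\beta$, where $\alpha \in M$ and $\beta \in \Pi - M$ differ in exactly one coordinate.
\end{definition}

The case $c = (1,\dots,1)$ gives the Bier spheres. Some elements of $X$ may fail to be vertices of $\Bier_c(M)$. Our second main result realizes all of these spheres by vectors that do not depend on $M$.

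\begin{theorem}\label{thm:murai}
Every Murai sphere is starshaped. More precisely, $\Bier_c(M)$ is realized by sending each vertex $(i,j)$ to the class of the basis vector $e_{i,j}$ in the quotient of $\R^X$ by the span of the $m+1$ vectors
\[
  \sum_{j=0}^{c_1} e_{1,j}, \quad \dots, \quad \sum_{j=0}^{c_m} e_{m,j},
  \quad \sum_{(i,j) \in X} j\, e_{i,j}.
\]
\end{theorem}

These vectors are rational, so every Murai sphere underlies the fan of a complete simplicial toric variety.

\section{Background on oriented matroids and pseudolines}

We use the terminology of \cite{OM}. If $T$ is a sign vector, $T^+$ denotes the set of positions at which it is positive.

\begin{definition}
Let $\calM$ be a uniform oriented matroid on a set $E$. We write $K(\calM)$ for the complex of subsets of $E$ that contain $T^+$ for no tope $T$ of $\calM$.
\end{definition}

Every missing face of $K(\calM)$ thus has the form $T^+$. The next lemma is Gale duality for oriented matroids, stated in terms of topes.

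\begin{lemma}\label{lem:gale}
Let $\calM$ be uniform of rank $\rho$ on $n$ elements, and suppose that $|T^+| \geq 2$ for every tope $T$.
\begin{enumerate}
  \item $K(\calM)$ is a PL sphere of dimension $n - \rho - 2$ with $n$ vertices.
  \item If $\calM$ is realizable, then $K(\calM)$ is the boundary complex of a simplicial polytope.
  \item The link of a vertex $e$ in $K(\calM)$ is $K(\calM \setminus e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By hypothesis every element is a vertex. The zero set of a cocircuit of $\calM$ is independent, so a positive cocircuit could be completed to the all-positive tope. The negative of that tope would violate the hypothesis. Hence $\calM$ has no positive cocircuit, and the dual $\calM^*$ is acyclic.

By the Farkas lemma for oriented matroids \cite[Section 3.4]{OM}, a subset of $E$ contains the support of a positive circuit if and only if no tope is positive on all of it. Topes are closed under negation. Therefore $\sigma \in K(\calM)$ if and only if $E - \sigma$ contains the support of a positive circuit of $\calM$, that is, if and only if $\sigma$ lies in a facet of $\calM^*$. Since $\calM^*$ is uniform, every subset of a facet is a face. So $K(\calM)$ is the complex of proper faces of $\calM^*$.

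The proper faces of an acyclic oriented matroid of rank $n-\rho$ form a PL sphere of dimension $n-\rho-2$ \cite[Theorem 4.3.5 and Section 9.1]{OM}. In the realizable case they are the proper faces of a polytope. This proves (1) and (2).

For (3), the set $\sigma \cup \{e\}$ contains $T^+$ exactly when $\sigma$ contains $T^+ - \{e\}$, and the topes of $\calM \setminus e$ are the restrictions of the topes of $\calM$.
\end{proof}

All of our pseudolines will be graphs of functions.

\begin{definition}\label{def:family}
A \textbf{monotone family} is a finite family $(f_e)_{e \in E}$ of at least three functions $\R \to \R$ such that
\begin{enumerate}
  \item each $f_e$ is the sum of an affine function and a smooth function with compact support;
  \item for $e \neq e'$, the derivative of $f_e - f_{e'}$ vanishes nowhere.
\end{enumerate}
The family is \textbf{simple} if no three of its graphs have a common point.
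\end{definition}

Any two graphs in a monotone family meet exactly once, transversally, and have different slopes at infinity. Adding generic constants to the functions makes the family simple: in each triple, once two constants are fixed, only one value of the third gives a common point.

The closures of the graphs of a simple monotone family form a simple pseudoline arrangement in $\R\mathbb{P}^2$. Choose signs $\epsilon_e \in \{+,-\}$. For a point $q = (x,y)$ on none of the graphs, define a sign vector by
\[
  T(q)_e = \epsilon_e \cdot \sign\big(y - f_e(x)\big).
\]
The vectors $\pm T(q)$ are the topes of a uniform oriented matroid of rank three \cite[Chapters 5 and 6]{OM}. We call it the oriented matroid of the signed family.

Finally, we recall the bound on sign patterns that we need.

\begin{theorem}[{\cite[Theorem 3]{Warren}}]\label{thm:warren}
Suppose given $A$ real polynomials of degree at most $D \geq 1$ in $N \leq A$ variables. They take at most $(4\mathrm{e}DA/N)^N$ distinct sign vectors in $\{+,-\}^A$, where $\mathrm{e}$ is the base of the natural logarithm.
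\end{theorem}

\section{Starshaped spheres from downward closed sets}

In this section we obtain a fan by projecting a hypersurface inside a fan of one higher dimension. We then apply this to Murai spheres.

Let $L$ be a starshaped sphere realized in a vector space $W$ of dimension $d+1 \geq 2$. Write $C_\sigma$ for the cone spanned by a face $\sigma$. Each ridge $R$ of $L$ spans a hyperplane $H_R$ and lies in two facets, whose cones are on opposite sides of $H_R$.

Fix a vector $\xi \in W$ lying in no $H_R$. For facets $F, F'$ sharing a ridge $R$, write $F \to F'$ if $\xi$ lies on the same side of $H_R$ as $C_{F'}$. Let $F_-$ and $F_+$ be the facets whose cones contain $-\xi$ and $\xi$, respectively, in their interiors.

\begin{definition}
A set $\calI$ of facets of $L$ is a \textbf{cut} if
\begin{enumerate}
  \item $F_- \in \calI$ and $F_+ \notin \calI$;
  \item whenever $F \to F'$ and $F' \in \calI$, also $F \in \calI$.
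\end{enumerate}
We write $\partial \calI$ for the complex generated by the ridges that lie in exactly one member of $\calI$.
\end{definition}

\begin{proposition}[{cf.\ \cite{BBS}}]\label{prop:cut}
If $\calI$ is a cut, then $\partial \calI$ is starshaped. It is realized by the images of the given vectors in $W/\R\xi$.
\end{proposition}

\begin{proof}
Let $Z \subset W$ be the union of the cones of $\partial\calI$. The realization of $L$ identifies $C(\partial \calI)$ with $Z$. We must therefore show that every line $x + \R\xi$ meets $Z$ exactly once.

Call $x$ general if this line misses all cones of dimension at most $d-1$. General points are dense in $W$. For general $x$, as $t$ increases the point $x + t\xi$ passes through the cones of a sequence of facets
\[
  F_- = F_0 \to F_1 \to \cdots \to F_h = F_+.
\]
Since $\calI$ is a cut, the terms belonging to $\calI$ form a non-empty proper initial segment. In particular, the line meets $Z$. The image of $Z$ in $W/\R\xi$ is thus dense. It is also a finite union of polyhedral cones, hence closed. So every line $x + \R\xi$ meets $Z$.

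Let $B$ be the union of the cones of the facets in $\calI$, and let $B'$ be the union of the cones of the other facets. For $t \geq 0$ we have
\begin{equation}\label{eq:flow}
  x \in B \implies x - t\xi \in B, \qquad x \in B' \implies x + t\xi \in B'.
\end{equation}
Indeed, the preceding paragraph gives this for general $x$ interior to a maximal cone. Such points are dense in each of the closed sets $B$ and $B'$.

Suppose now that $x$ and $x + t\xi$ both lie in $Z \subseteq B \cap B'$, with $t > 0$. By \eqref{eq:flow}, the whole segment between them lies in $B \cap B'$. Every point of $B \cap B'$ lies in two maximal cones, and so lies on some $H_R$. But the segment meets each of these finitely many hyperplanes at most once. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:murai}]
Let $W$ be the quotient of $\R^X$ by the $m$ vectors $\sum_j e_{i,j}$, so that $\dim W = |c|$. Let $L$ be the complex with facets $F_\alpha$ for $\alpha \in \Pi$. Every class in $W$ has a unique representative $x$ with $\min_j x_{i,j} = 0$ for all $i$, and these representatives make up $C(L)$. Hence the classes of the $e_{i,j}$ realize $L$, with maximal cones
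\[
  C_{F_\alpha} = \Big\{ x \in W : x_{i,\alpha_i} = \min_j x_{i,j} \text{ for all } i \Big\}.
\]

The facets $F_\alpha$ and $F_\beta$ share a ridge exactly when $\alpha$ and $\beta$ differ in a single coordinate $i$. The corresponding hyperplane is $x_{i,\alpha_i} = x_{i,\beta_i}$, and $C_{F_\beta}$ lies on the side where $x_{i,\beta_i} \leq x_{i,\alpha_i}$.

Define $\xi$ by $\xi_{i,j} = -j$. It lies on none of these hyperplanes, and $F_\alpha \to F_\beta$ holds exactly when $\alpha_i < \beta_i$. Moreover $F_- = F_{(0,\dots,0)}$ and $F_+ = F_c$. A proper $c$-multicomplex $M$ is downward closed, contains $(0,\dots,0)$, and does not contain $c$. So $\calI = \{F_\alpha : \alpha \in M\}$ is a cut. By Definition \ref{def:murai} we have $\partial\calI = \Bier_c(M)$, and Proposition \ref{prop:cut} completes the proof.
\end{proof}

\section{Non-starshaped spheres of corank four}

The goal of this section is to prove Theorems \ref{thm:main} and \ref{thm:induced}. We first record a constraint on the missing faces of a starshaped sphere. We then construct too many spheres of corank four for all of them to satisfy it.

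\subsection{Missing faces of starshaped spheres}

The following lemma restates the sign pattern of a primitive relation.

\begin{lemma}[{cf.\ \cite{Batyrev, CvR}}]\label{lem:primitive}
Let $L$ be a starshaped sphere of corank at most $r$ with vertex set $V$. There are vectors $u_v \in \R^r$, for $v \in V$, such that for each missing face $P$ some $\lambda \in \R^r$ satisfies
\[
  P = \{ v \in V : \langle \lambda, u_v \rangle > 0 \}.
\]
\end{lemma}

\begin{proof}
Let the vectors $a_v$ realize $L$. They span the ambient space, so their space of linear relations has dimension at most $r$. Choose a linear surjection from $\R^r$ onto this space, and write it as $\lambda \mapsto (\langle \lambda, u_v\rangle)_{v \in V}$. It suffices to find a relation whose positive entries are exactly those indexed by $P$.

Let $t \in C(L)$ satisfy $\sum_v t_v a_v = \sum_{v \in P} a_v$, and write $\mathbf{1}_P \in \R^V$ for the indicator vector of $P$. Suppose that $t_w \geq 1$ for some $w \in P$. Then $t - \mathbf{1}_{\{w\}}$ lies in $C(L)$. So does $\mathbf{1}_{P - \{w\}}$, by minimality of $P$. These two vectors have the same image, so they are equal. Thus $t = \mathbf{1}_P$, contradicting $P \notin L$.

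Hence $t_w < 1$ for all $w \in P$, and $\mathbf{1}_P - t$ is the required relation.
\end{proof}

\subsection{Spheres with prescribed missing faces}

We start from the usual grid configuration with many incidences.

\begin{notation}\label{not:grid}
Fix an integer $s \geq 2$. Let $\calP$ be the set of integer points $(x,y)$ with $0 \leq x < s$ and $0 \leq y < 2s^2$. Let $\calL$ be the set of lines $y = ax + b$ with integers $0 \leq a < s$ and $0 \leq b < s^2$. Let
\[
  \calJ = \{ (p,\ell) \in \calP \times \calL : p \in \ell \}.
\]
Each line contains exactly $s$ of the points, and each point lies on at most $s$ of the lines. Thus
\[
  |\calP| = 2s^3, \qquad |\calL| = s^3, \qquad |\calJ| = s^4.
\]
Finally, let $E$ consist of two symbols $\ell^+$ and $\ell^-$ for each $\ell \in \calL$.
\end{notation}

\begin{proposition}\label{prop:construction}
For every function $\omega : \calJ \to \{+,-\}$ there is a signed simple monotone family indexed by $E$ whose oriented matroid $\calM_\omega$ has the following properties.
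\begin{enumerate}
  \item Every tope $T$ satisfies $|T^+| \geq s^3 - 2$. In particular, $K_\omega = K(\calM_\omega)$ is a PL sphere of corank four with $2s^3$ vertices.
  \item For each $p \in \calP$ there is a missing face $P_p$ of $K_\omega$ such that
  \[
    P_p \cap \{\ell^+, \ell^-\} = \{ \ell^{\omega(p,\ell)} \}
  \]
  for all but at most two of the lines $\ell \in \calL$ through $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
After a general projective transformation, the points of $\calP$ are still finite, and the lines of $\calL$ are non-vertical with distinct slopes. Regard each $\ell \in \calL$ as an affine function, and write $p = (x_p,y_p)$.

We first bend the lines. Choose smooth functions $h_\ell$ with compact support such that $h_\ell(x_p)$ has sign $-\omega(p,\ell)$ whenever $(p,\ell) \in \calJ$. This is possible because the points on $\ell$ have distinct first coordinates. For small $\eta > 0$, the functions $g_\ell = \ell + \eta h_\ell$ form a monotone family, their graphs avoid $\calP$, and
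\begin{equation}\label{eq:signs}
  \sign\big(y_p - g_\ell(x_p)\big) = \omega(p,\ell) \quad \text{for all } (p,\ell) \in \calJ.
\end{equation}
Adding small generic constants, we may also assume that the family is simple.

Next we double each curve. For $\delta > 0$ consider the strips
\[
  S_\ell = \big\{ (x,y) : |y - g_\ell(x)| \leq \delta(|x| + 1) \big\}.
\]
For three distinct lines $\ell_1,\ell_2,\ell_3$, the function
\[
  x \longmapsto \max_{i,j} \frac{|g_{\ell_i}(x) - g_{\ell_j}(x)|}{|x| + 1}
\]
is continuous and positive, and it has positive limits at $\pm\infty$. So it has a positive lower bound. We may therefore choose $\delta$ so small that
\begin{enumerate}
  \item[(a)] no point of the plane lies in three of the strips;
  \item[(b)] no point of $\calP$ lies in any strip;
  \item[(c)] for $\ell_1 \neq \ell_2$, the derivative of $g_{\ell_1} - g_{\ell_2}$ has absolute value greater than $2\delta$ everywhere.
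\end{enumerate}
Choose generic constants $\kappa_e \in (-\delta,\delta)$ for $e \in E$, and set
\[
  f_{\ell^\pm}(x) = g_\ell(x) \pm \delta x + \kappa_{\ell^\pm}, \qquad \epsilon_{\ell^\pm} = \pm.
\]
This family is monotone by (c) and simple by genericity. Let $\calM_\omega$ be its oriented matroid.

The graphs of $f_{\ell^+}$ and $f_{\ell^-}$ both lie in $S_\ell$. If $q$ lies above $S_\ell$, then $T(q)$ is positive at $\ell^+$ and negative at $\ell^-$. If $q$ lies below $S_\ell$, the signs are reversed. By (a), each of $T(q)$ and $-T(q)$ therefore has at least $s^3 - 2$ positive entries. Together with Lemma \ref{lem:gale}, this proves (1).

Let $p \in \calP$. By (b), the set $T(p)^+$ contains exactly one of $\ell^+,\ell^-$ for each $\ell$, so it has $s^3$ elements. When $p \in \ell$, the one it contains is $\ell^{\omega(p,\ell)}$, by \eqref{eq:signs}. Since $T(p)^+$ is not a face of $K_\omega$, it contains a missing face $P_p$. This missing face is the positive part of a tope, so by (1) it omits at most two elements of $T(p)^+$. This proves (2).
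\end{proof}

\subsection{The counting argument}

We now show that almost every choice of $\omega$ gives a non-starshaped sphere.

\begin{proposition}\label{prop:count}
Let $r \geq 4$ and $s = 36r$. Of the $2^{s^4}$ functions $\omega$, at most $2^{19s^4/20}$ have the property that $K_\omega$ is an induced subcomplex of a starshaped sphere of corank at most $r$.
\end{proposition}

\begin{proof}
Suppose that $K_\omega$ is an induced subcomplex of such a sphere $L$. Each $P_p$ is then a missing face of $L$. Lemma \ref{lem:primitive} supplies vectors $u_e \in \R^r$ for $e \in E$ and $\lambda_p \in \R^r$ for $p \in \calP$ such that $\langle \lambda_p, u_e \rangle > 0$ exactly when $e \in P_p$. Put $w_\ell = u_{\ell^+} - u_{\ell^-}$. By Proposition \ref{prop:construction}, for each $p$ the equality
\begin{equation}\label{eq:agree}
  \sign \langle \lambda_p, w_\ell \rangle = \omega(p,\ell)
\end{equation}
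holds for all but at most two lines $\ell$ through $p$. Perturb the vectors $\lambda_p$ and $w_\ell$ slightly, so that all of these inner products are non-zero and every valid instance of \eqref{eq:agree} is preserved.

Regard the inner products $\langle \lambda_p, w_\ell \rangle$, for $(p,\ell) \in \calJ$, as polynomials in the coordinates of the vectors. There are $A = s^4$ of them, they have degree two, and the number of variables is
\[
  N = r\big(|\calP| + |\calL|\big) = 3rs^3 = s^4/12.
\]
By Theorem \ref{thm:warren} and the inequality $96\mathrm{e} < 2^9$, they take at most
\[
  (96\mathrm{e})^{s^4/12} < 2^{3s^4/4}
\]
sign vectors in $\{+,-\}^{\calJ}$.

The function $\omega$ is determined by such a sign vector together with the list of exceptions to \eqref{eq:agree}. At each point there are at most $1 + s + \binom{s}{2} \leq s^2$ possible sets of exceptions. So there are at most $(s^2)^{2s^3} = (s^4)^{s^3}$ lists.

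Finally, $s^4 < 2^{s/5}$ for all $s \geq 144$. Indeed, $4\log_2 144 < 28.7 < 144/5$, and $s/5 - 4\log_2 s$ is increasing in this range. The number of possible $\omega$ is therefore at most $2^{3s^4/4} \cdot 2^{s^4/5} = 2^{19s^4/20}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:induced}]
Take $s = 36r$, and choose $\omega$ outside the set counted in Proposition \ref{prop:count}. By Proposition \ref{prop:construction}, $K_\omega$ is a PL sphere of corank four with $2(36r)^3$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $r = 4$ of the preceding proof gives a non-starshaped sphere $K_\omega$ of corank four with $2 \cdot 144^3 < 6 \cdot 10^6$ vertices. Enlarge the family defining $\calM_\omega$ by generic affine functions of large distinct slopes, with arbitrary signs, until it has $d+4$ members. The result is a signed simple monotone family $(f_e,\epsilon_e)$. Let $\calM$ be its oriented matroid.

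Every tope of $\calM$ restricts to a tope of $\calM_\omega$, and so has at least two positive entries. By Lemma \ref{lem:gale}, $K(\calM)$ is a PL $(d-1)$-sphere with $d+4$ vertices, and $K_\omega$ is obtained from it by repeatedly taking vertex links. Vertex links of starshaped spheres are starshaped, so $K(\calM)$ is not starshaped.

It remains to construct the polytope. Choose $x_0$ so that the numbers $f_e(x_0)$ are distinct. The vectors $\epsilon_e \cdot (1, -f_e(x_0))$ realize a uniform oriented matroid $\calM_0$ of rank two. Its topes are the sign vectors $\pm T(q)$, where $q$ runs over the points of the line $x = x_0$ that lie on none of the graphs. These are topes of $\calM$, so $K(\calM) \subseteq K(\calM_0)$. By Lemma \ref{lem:gale}, $K(\calM_0)$ is the boundary complex of a simplicial $(d+1)$-polytope with the same $d+4$ vertices. A Schlegel diagram of this polytope embeds its $(d-1)$-skeleton, and hence $K(\calM)$, linearly in $\R^d$.
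\end{proof}

\begin{thebibliography}{BLSWZ99}

\bibitem[AFR85]{AFR}
N. Alon, P. Frankl, and V. R\"odl, \emph{Geometrical realization of set systems and probabilistic communication complexity}, 26th Annual Symposium on Foundations of Computer Science, IEEE, 1985, 277--280.

\bibitem[Bat91]{Batyrev}
V. V. Batyrev, \emph{On the classification of smooth projective toric varieties}, Tohoku Math. J. \textbf{43} (1991), 569--585.

\bibitem[BBS83]{BBS}
A. Bia{\l}ynicki-Birula and A. J. Sommese, \emph{Quotients by $\mathbb{C}^*$ and $SL(2,\mathbb{C})$ actions}, Trans. Amer. Math. Soc. \textbf{279} (1983), 773--800.

\bibitem[BLSWZ99]{OM}
A. Bj\"orner, M. Las Vergnas, B. Sturmfels, N. White, and G. M. Ziegler, \emph{Oriented matroids}, second ed., Cambridge University Press, 1999.

\bibitem[CvR09]{CvR}
D. A. Cox and C. von Renesse, \emph{Primitive collections and toric varieties}, Tohoku Math. J. \textbf{61} (2009), 309--332.

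\bibitem[ES92]{ES}
G. Ewald and C. Schulz, \emph{Non-starshaped spheres}, Arch. Math. \textbf{59} (1992), 412--416.

\bibitem[Ewa96]{Ewald}
G. Ewald, \emph{Combinatorial convexity and algebraic geometry}, Graduate Texts in Mathematics, vol. 168, Springer, 1996.

\bibitem[JT\v{Z}21]{JTZ}
F. D. Jevti\'c, M. Timotijevi\'c, and R. T. \v{Z}ivaljevi\'c, \emph{Polytopal Bier spheres and Kantorovich--Rubinstein polytopes of weighted cycles}, Discrete Comput. Geom. \textbf{65} (2021), 1275--1286.

\bibitem[LV26]{LV}
I. Limonchenko and A. Vavpeti\v{c}, \emph{Neighborly Murai spheres and the Simplicial Steinitz Problem}, preprint, 2026, arXiv:2606.02513.

\bibitem[Man72]{Mani}
P. Mani, \emph{Spheres with few vertices}, J. Combin. Theory Ser. A \textbf{13} (1972), 346--352.

\bibitem[Mat02]{Mat}
J. Matou\v{s}ek, \emph{Lectures on discrete geometry}, Graduate Texts in Mathematics, vol. 212, Springer, 2002.

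\bibitem[Mur11]{Murai}
S. Murai, \emph{Spheres arising from multicomplexes}, J. Combin. Theory Ser. A \textbf{118} (2011), 2167--2184.

\bibitem[MW02]{MW}
J. Mihalisin and G. Williams, \emph{Nonconvex embeddings of the exceptional simplicial 3-spheres with 8 vertices}, J. Combin. Theory Ser. A \textbf{98} (2002), 74--86.

\bibitem[PU12]{PU}
T. Panov and Y. Ustinovsky, \emph{Complex-analytic structures on moment-angle manifolds}, Mosc. Math. J. \textbf{12} (2012), 149--172.

\bibitem[War68]{Warren}
H. E. Warren, \emph{Lower bounds for approximation by nonlinear manifolds}, Trans. Amer. Math. Soc. \textbf{133} (1968), 167--178.

\end{thebibliography}

\end{document}
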